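\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{coro}[lem]{Corollary}
\newtheorem{propo}[lem]{Proposition}
\newtheorem{Question}[lem]{Question}
\theoremstyle{definition}
\newtheorem{rema}[lem]{Remark}
\renewcommand{\labelenumi}{$(\alph{enumi})$}

\newcommand\GL{\mathrm{GL}}
\newcommand\SL{\mathrm{SL}}
\newcommand\PSL{\mathrm{PSL}}
\newcommand\PGL{\mathrm{PGL}}
\newcommand\End{\mathrm{End}}
\newcommand\Gal{\mathrm{Gal}}
\newcommand\Ind{\mathrm{Ind}}
\newcommand\eps{\varepsilon}
\newcommand\F{\mathbb F}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\PPP{\mathbb P}
\newcommand\OO{\mathcal O}
\newcommand\CC{\mathcal C}
\newcommand\BB{\mathbf B}
\newcommand\gerP{\mathfrak P}
\newcommand\gerA{\mathfrak A}
\newcommand\gerS{\mathfrak S}
\newcommand\rb{\overline{\rho}}
\newcommand\Fbar{\overline{\F}}
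\newcommand\Qbar{\overline{\Q}}

\title{Small Galois images modulo $p$ for modular abelian varieties of dimension $O(p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghate and Parent asked whether the primes at which a non-CM modular abelian variety has small Galois image are bounded in terms of its dimension $d$. They showed that such a bound must grow at least like $\sqrt d$. We show that it must grow at least linearly, separately in the Borel, split Cartan, nonsplit Cartan and exceptional cases. In the exceptional case we also replace their exponential upper bound by $O(d\log\log d)$, outside one local configuration at primes which ramify in the Hecke field. That configuration does occur, and the original argument does not cover it either.
\medskip

AMS 2020 Mathematics Subject Classification 11F80 (primary), 11F33, 11G10 (secondary).
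\end{abstract}

\section{Introduction}

Let $A$ be a simple abelian variety over $\Q$ of dimension $d$ and of $\GL_2$-type, so that $E=\End_\Q(A)\otimes\Q$ is a number field of degree $d$. After an isogeny we may, and always do, assume that $\End_\Q(A)=\OO_E$. By \cite{Ri04} and \cite{KW09}, these are up to isogeny the varieties $A_f$ attached to newforms $f$ of weight $2$. The field $E$ is the Hecke field of $f$, and $A_f$ has complex multiplication over $\Qbar$ exactly when $f$ is a CM form. Each prime $\gerP$ of $E$, of residue characteristic $p$, gives a representation
$$
\rb_{A,\gerP}\colon G_\Q\to\GL(A[\gerP])\simeq\GL_2(\F_\gerP).
$$

If $A$ is non-CM, the projective image $\PPP\rb_{A,\gerP}(G_\Q)$ contains $\PSL_2(\F_p)$ for all but finitely many $\gerP$ (see \cite{Ri85}). At the other odd primes, Dickson's classification puts the image in a Borel subgroup (type $B$), or in the normalizer of a split or nonsplit Cartan subgroup (types $SP$ and $NSP$), or puts the projective image in a group isomorphic to $\gerA_4$, $\gerS_4$ or $\gerA_5$ (the exceptional type $E$). Here ``split'' and ``nonsplit'' refer to the field generated by the traces of $\rb_{A,\gerP}$; see Remark~\ref{convention}. Let $B_*(d)$ be the supremum of the primes $p$ for which some non-CM $A$ of dimension at most $d$ has type $*$ at a prime above $p$. Ghate and Parent \cite{GP} extended Serre's uniformity question \cite{Se72} as follows.

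\begin{Question}\label{question}
Is $B_*(d)$ finite, for $*=B,E,SP,NSP$ and every $d$?
\end{Question}

Their main result (\cite{GP}, Theorem 1.4) states that $B_E(d)\le 5\cdot 3^{4d}$ for large $d$, and provides three families of examples. The first has Borel type and dimension at most $(p-5)(p-7)/24$, for irregular $p$. The second has Cartan type and dimension $O(p^{11/2})$, for all large $p$. The third is projectively dihedral, of dimension at most $(p-5)(p-7)/24$, for large $p\equiv3\bmod4$. A uniform bound must therefore grow at least like $\sqrt d$, which is also the lower bound recorded in \cite{Lo16}.

In the Borel case more can be extracted from the literature. For $p\geq 5$ and a prime $\ell\equiv1\bmod p$, Mazur \cite{Ma77} gives a factor of $J_0(\ell)$ which is reducible modulo a prime above $p$. Together with \cite{BH98} this yields examples with $p\gg d^{0.677}$, and together with the recent preprint \cite{OA1} it yields $p\gg d^{1-\eps}$. To reach $p\gg d$ by raising the level at a prime $\ell\equiv\pm1\bmod p$, one would need infinitely many such pairs with $\ell/p$ bounded. This is a problem of Sophie Germain type. We use no level raising, and prove the following.

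\begin{theo}\label{mt}
There is an absolute constant $C$ with the following properties. All abelian varieties below are simple over $\Q$ and of $\GL_2$-type, and $d$ is their dimension.
\begin{enumerate}
\item {\bf (Exceptional subgroups, I).} Suppose that $A$ has exceptional type at a prime $\gerP$ above $p\ge7$. Suppose also that $\gerP$ is unramified over $p$, or that the projective image of inertia at $p$ does not have order $2$. Then
$$
\min\{\varphi(p-1),\varphi(p+1)\}\le 8d,
$$
and consequently $p\le(8\exp(\gamma)+o(1))\,d\log\log d$, where $\gamma$ is Euler's constant.

\item {\bf (Exceptional subgroups, II).} Let $G$ be $\gerA_4$ or $\gerS_4$. For every $p$ in a set of primes of positive density, there is a non-CM variety with projective image $G$ at a prime above $p$ and with
$$
d\le Cp .
$$

\item {\bf (Borel subgroups).} For every prime $p\ge11$ with $p\equiv2\bmod3$, there is a non-CM variety of Borel type at a prime above $p$ with
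$$
d\le\frac{p+13}{12}.
$$
More generally, for every prime $p\ge11$ and every proper divisor $e\ne1,2,4$ of $p+1$, there is one with $d\le\varphi(e)(p+13)/24$.

\item {\bf (Dihedral subgroups).} For every prime $p\ge7$ and each of the types $SP$ and $NSP$, there is a non-CM variety of that type at a prime above $p$, with dihedral projective image of order at least $12$, such that
$$
d\le Cp\quad\text{if }p\not\equiv1\bmod12,\qquad
d\le C\,r(p)\,p\quad\text{if }p\equiv1\bmod12.
$$
Here $r(p)$ is the least prime $r\equiv3\bmod4$ which is not a square modulo $p$.
\end{enumerate}
\end{theo}

Part $(c)$ applies to every $p\ge11$, since one may take $e=(p+1)/2$. In part $(d)$ an elementary argument gives $r(p)<p$. The zero-free half-plane of \cite{OA2} gives $r(p)\ll(\log p)^8$, and hence $d\ll p(\log p)^8$ for all $p$ (Remark~\ref{smallr}). Theorem~\ref{mt} does not depend on \cite{OA1} or \cite{OA2}. By Chebotarev's theorem it implies:

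\begin{coro}
As $d\to\infty$, one has $B_B(d)\ge(12-o(1))\,d$, and each of $B_E(d)$, $B_{SP}(d)$, $B_{NSP}(d)$ is $\gg d$.
\end{coro}

The exponential bound of \cite{GP} is stated without the second hypothesis of $(a)$. However, the varieties of part $(b)$ are counterexamples to a step of its proof (Remark~\ref{gap}). We have not been able to remove that hypothesis, and we regard the finiteness of $B_E(d)$ as open in the one case it excludes. Nor do we know an unconditional superlinear lower bound, although Schinzel's hypothesis implies that $B_B(d)$ has no polynomial upper bound (Remark~\ref{schinzel}).

The constructions share one idea. The examples of level $p$ in \cite{GP} are ordinary, with a Nebentypus whose order may be about $p$. Their conjugates then spread over about $p$ spaces, each of dimension about $p$. We use non-ordinary forms on which inertia at $p$ acts through a group of \emph{bounded} order, so that all conjugates stay in boundedly many such spaces. The lifting tools are not new. They are the passage to weight $2$ and level $Np$, due to Serre and to Ash and Stevens \cite{AS86}, and Serre's quaternionic description of modular forms modulo $p$ \cite{Se96}. Supercuspidal lifts of weight $2$ were studied by Khare \cite{Kh01}; see also \cite{BD23}.

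We fix an embedding $\Qbar\hookrightarrow\Qbar_p$. We write $I_p$ for the inertia group at $p$, $\omega$ for the cyclotomic character modulo $p$, and $\omega_2$ for a fundamental character of level $2$. A tilde denotes a Teichm\"uller lift. The \emph{inertial type} of a newform at a prime is the restriction to inertia of its Weil--Deligne representation there. It has finite image, its characteristic polynomials have coefficients in the Hecke field, and it can be read from any of the $\lambda$-adic representations of the form (\cite{Ca86}, \cite{Sai97}). Conjugate forms have conjugate inertial types.

\section{Exceptional case: inertial types}

\subsection{The upper bound}

An exceptional group has order prime to $p\ge7$. The image of $I_p$ in it is therefore cyclic, of order at most $5$. Since $\liminf\varphi(x)\log\log x/x=\exp(-\gamma)$, part $(a)$ of Theorem~\ref{mt} follows from the next statement, in which complex multiplication is allowed. The computation extends to all levels the one made in \cite{GP}, \S2.2, when $p^2$ does not divide the level.

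\begin{propo}\label{upper}
Let $p\ge7$, and suppose that $\PPP\rb_{A,\gerP}(I_p)$ has order $n\le5$. Then either $\min\{\varphi(p-1),\varphi(p+1)\}\le8d$, or $n=2$ and $\gerP$ is ramified over $p$.
\end{propo}

\begin{proof}
Let $V$ be the $\gerP$-adic representation of $G_{\Q_p}$ given by $A$, and let $\tau$ be its inertial type. As $p\nmid n$, the restriction of $\rb=\rb_{A,\gerP}\otimes\Fbar_p$ to $I_p$ is a sum of two characters whose ratio has order $n$.

If $\tau(I_p)$ contains an element of order $p$, then a primitive $p$th root of unity has degree at most $2$ over $E$, and so $p-1\le2d$. We may therefore assume that $\tau$ is tame. If $\tau$ were scalar, a twist of $V$ would be semistable. The inertial characters of its reduction would be $\{\omega,1\}$ or $\{\omega_2,\omega_2^p\}$, giving $n\ge p-1>5$.

So $\tau$ is tame and not scalar. Savitt (\cite{Sa05}, Theorems 6.11 and 6.12) determines the semisimplified reductions of potentially crystalline representations with such a type and Hodge--Tate weights $\{0,1\}$. Up to twist, they are as follows.
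\begin{itemize}
\item If $\tau=\tilde\omega^t\oplus1$ with $0<t<p-1$, then $\rb|_{I_p}$ is
$$
\omega^{t+1}\oplus1,\qquad \omega^t\oplus\omega\qquad\text{or}\qquad\omega_2^{t+1}\oplus\omega_2^{p(t+1)}.
$$
\item If $\tau=\tilde\omega_2^t\oplus\tilde\omega_2^{pt}$ with $0<t<p+1$, then $\rb|_{I_p}$ is
$$
\omega_2^{t+1}\oplus\omega_2^{p(t+1)},\qquad\omega_2^{t+p}\oplus\omega_2^{p(t+p)}\qquad\text{or}\qquad\omega^t\oplus\omega.
$$
\end{itemize}
Put $s=1$ in the first case and $s=-1$ in the second. Set
$$
Q=p-s,\qquad g=\gcd(t,Q),\qquad m=Q/g .
$$
The ratio of the two characters of $\tau$ has order $m$. For a suitable $\sigma\in I_p$, the element $\mathrm{tr}(\tau(\sigma))^2/\det\tau(\sigma)$ of $E$ equals $2+\zeta_m+\zeta_m^{-1}$. Hence
\begin{equation}\label{phim}
\varphi(m)\le2d.
\end{equation}
On the other hand, the lists show that $n$ is the order in $\Q/\Z$ of one of
$$
\frac{t+1}{Q},\qquad\frac{t-1}{Q},\qquad\frac{t+s}{Q+2s}.
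$$

For the first two fractions, $Q/n$ divides $t\pm1$. So $g$ is prime to $Q/n$, and divides $n$. If $g\le4$, then $\varphi(Q)\le g\varphi(m)\le4\varphi(m)$. If $g=5$, then $n=5$ and $5\nmid m$, so $\varphi(Q)=4\varphi(m)$.

The third fraction can be written $j/n$, with $0\le j\le n$ and $\gcd(j,n)=1$. Then
$$
nt-jQ=s(2j-n),
$$
so $g$ divides $2j-n$. If $n\ne2$, we have $0<|2j-n|\le3$, and thus $\varphi(Q)\le3\varphi(m)$.

In all these cases \eqref{phim} gives $\varphi(Q)\le8d$. There remains the third fraction with $n=2$. Then $j=1$, $t=Q/2$ and $m=2$, and the following lemma completes the proof.
\end{proof}

\begin{lem}\label{ramified}
Let $p\geq 7$. If $\tau$ is tame, and both $\tau$ and $\rb_{A,\gerP}|_{I_p}$ have projective image of order $2$, then $\gerP$ is ramified over $p$.
\end{lem}

\begin{proof}
We use a form of the tangent space argument of \cite{GP}, \S2.1. Suppose that $\gerP$ is unramified. Let $\F$ be a finite field containing $\F_\gerP$ and $\F_{p^2}$, and let $W=W(\F)$, so that $\OO_{E,\gerP}\subset W$. Write $\tau=\chi\oplus\chi\delta$ with $\delta$ quadratic. The character $\chi$ is a power of $\tilde\omega_2$, so it extends to a character $G_{\Q_{p^2}}\to W^*$ of finite order. Put
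$$
T=T_\gerP(A)\otimes_{\OO_{E,\gerP}}W(\chi^{-1}).
$$

Let $L$ be the completion of $\Q_p^{\rm nr}(\sqrt p)$, so that $G_L$ is the unique open subgroup of index $2$ in $I_p$. Over $L$, the representation $T[1/p]$ is crystalline with Hodge--Tate weights $0$ and $1$. Hence $T$ is the Tate module of a $p$-divisible group $\mathcal G$ over $\OO_L$ (\cite{Ki06}, Corollary 2.2.6), and $W$ acts on $\mathcal G$ by Tate's theorem. The determinant of $T$ over $W$ is the cyclotomic character times a character of finite order. So for each embedding $W\to\OO_L$, the corresponding eigenspace in $\mathrm{Lie}\,\mathcal G$ has rank one.

By hypothesis, $G_L$ acts on $T/pT$ by scalars. The algebra $\End_\F(T/pT)\simeq M_2(\F)$ therefore acts on the generic fiber of $\mathcal G[p]$. The ramification index of $L$ is $2<p-1$, so the generic fiber functor is fully faithful on finite flat commutative group schemes killed by $p$ (\cite{Ra74}, Corollaire 3.3.6). Thus $M_2(\F)$ acts on $\mathcal G[p]$, and on the tangent space of its special fiber, which is $\mathrm{Lie}\,\mathcal G\otimes\Fbar_p$. Each eigenspace for $\F$ is now a one-dimensional unital module over $M_2(\Fbar_p)$, which is impossible.
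\end{proof}

\begin{rema}
The order of magnitude $d\log\log d$ is optimal in Proposition~\ref{upper}. Let $p\equiv1\bmod3$, and let $\psi$ be the Hecke character of an elliptic curve over $\Q$ with CM by $\Q(\sqrt{-3})$. Divide $\psi$ by the Teichm\"uller lift of its reduction at the fixed place above $p$. The resulting CM newform has coefficients in $\Q(\mu_{p-1})$, and has $n=1$. So $d\le\varphi(p-1)$, and Linnik's theorem gives infinitely many such $p$ with $\varphi(p-1)\ll p/\log\log p$.
\end{rema}

\subsection{Tetrahedral and octahedral examples}

The following lemma will also be used in Section~\ref{dihedral}. Put $\mu(N)=[\SL_2(\Z):\Gamma_0(N)]$.

\begin{lem}\label{lift}
Let $p\ge7$ and $0<t<p-1$. Let $\rb\colon G_\Q\to\GL_2(\Fbar_p)$ be odd, with prime-to-$p$ conductor $N$, and suppose that
$$
\rb|_{I_p}\simeq\omega_2^{1+t}\oplus\omega_2^{p(1+t)}.
$$
Let $\eps$ be the Teichm\"uller lift of $\omega^{-1}\det\rb$, and let $b$ be its order. Then $\rb$ arises from a newform $f$ of weight $2$, level $Np$ and character $\eps$, and
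$$
\dim A_f\le1+\frac{b\,\mu(N)(p+1)}{12}.
$$
\end{lem}

\begin{proof}
The representation $\rb$ is irreducible, already on $G_{\Q_p}$, and its Serre weight is $t+2$. By Serre's conjecture (\cite{KW09}, \cite{Ki09}), it arises from $S_{t+2}(\Gamma_1(N))$. Since $2\le t+2\le p+1$, it also arises from $S_2(\Gamma_1(Np))$ (\cite{AS86}; \cite{Ri94}, Theorem 2.2). As $p\ge5$, Carayol's lemma (\cite{Ca89}, Proposition 3) lets us replace the character by any character modulo $Np$ with the same reduction, and we choose $\eps$.

The level of the associated newform $f$ divides $Np$. It is a multiple of the conductor $N$. It is also a multiple of $p$, because $\eps|_{I_p}=\tilde\omega^t\ne1$. Finally, all conjugates of $f$ are forms on the kernel of $\eps$ in $\Gamma_0(Np)$. This group has index $b\,\mu(N)(p+1)$ in $\SL_2(\Z)$, and the genus formula gives the bound.
\end{proof}

We now prove part $(b)$ of Theorem~\ref{mt}. We first construct a Galois extension with group $G$ whose decomposition group at $p$ is a Klein four-group, and whose other ramified primes lie in a fixed finite set.

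Let $F=\Q(\zeta_7+\zeta_7^{-1})$ if $G=\gerA_4$, and $F=\Q(\sqrt[3]2)$ if $G=\gerS_4$. Both fields have class number one. Let $F'$ be the Galois closure of $F$. For $\alpha\in F^*$ of square norm, with conjugates $\alpha_1,\alpha_2,\alpha_3$, put
$$
M_\alpha=F'(\sqrt{\alpha_1},\sqrt{\alpha_2},\sqrt{\alpha_3}).
$$
By the classical theory of the cubic resolvent, $\Gal(M_\alpha/\Q)\simeq G$ whenever $[M_\alpha:F']=4$.

Fix a totally positive $\beta\in\OO_F$ of square norm which is not a square in $F'$. One may take $\beta=\beta_0N_{F/\Q}(\beta_0)$, where $\beta_0$ is a totally positive prime element above a completely split prime. Let $S$ be the set of primes dividing $42N_{F/\Q}(\beta)$. Consider the primes $p\notin S$, $p\ge7$, which split completely in $F'$ but not in $M_\beta$. By Chebotarev's theorem they have positive density.

For such a $p$, choose a prime $(\pi)$ of $F$ above $p$ modulo which $\beta$ is not a square. Start from $\alpha=\pi N_{F/\Q}(\pi)$. It has square norm, valuation $2$ at $(\pi)$, and valuation $1$ at the two other primes above $p$. We adjust it in two steps.
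\begin{itemize}
\item If $G=\gerA_4$ and $\alpha$ is totally positive, multiply it by $\zeta_7+\zeta_7^{-1}$. This is a unit of norm $1$ which is not totally positive.
\item If $\alpha$ is then a square in the completion $F_{(\pi)}=\Q_p$, multiply it by $\beta$.
\end{itemize}
The completion of $M_\alpha$ at a prime above $p$ now contains both an unramified and a ramified quadratic extension of $\Q_p$. So $\Gal(M_\alpha/\Q)\simeq G$, the decomposition group at $p$ is $(\Z/2\Z)^2$, and the inertia group has order $2$. Moreover $M_\alpha$ is not totally real, and its ramified primes lie in $S\cup\{p\}$.

Embed $G$ in $\PGL_2(\Qbar)$ to obtain a projective representation of $G_\Q$. Tate's theorem (\cite{Se77}, \S6, Theorem 5) says that, given local liftings which are almost all unramified, there is a global lifting which agrees with them on inertia groups. For each $\ell\in S$ there are only finitely many homomorphisms $G_{\Q_\ell}\to G$, and we choose a lifting of each, independently of $p$. We obtain a lifting with finite image whose prime-to-$p$ conductor divides a fixed integer $N_0$.

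Let $\rb$ be its reduction modulo $p$. Since $p\nmid|G|$, its projective image is still $G$. It is odd, because complex conjugation is not scalar. Its restriction to $G_{\Q_p}$ has projective image $(\Z/2\Z)^2$, and so is irreducible. Thus $\rb|_{I_p}\simeq\omega_2^a\oplus\omega_2^{pa}$, where $\omega_2^{(p-1)a}$ has order $2$. This means that $a\equiv(p+1)/2\bmod(p+1)$. After a twist by a power of $\omega$, we have $a=(p+1)/2$.

Lemma~\ref{lift} now applies with $t=(p-1)/2$, $N\mid N_0$ and $b\le2\varphi(N_0)$. It gives a newform $f$ with $\dim A_f\le Cp$. A CM form cannot have residual projective image $\gerA_4$ or $\gerS_4$, so part $(b)$ is proved.

\begin{rema}\label{gap}
The form $f$ just constructed has level $Np$, and its character is quadratic at $p$. The last paragraph of \cite{GP}, \S2.2 (we refer to the arXiv version) asserts that such a form cannot be exceptional for large $p$. That assertion is therefore incorrect.

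The geometric proof in \cite{GP}, \S2.1 fails on the same examples. The variety $A_f$ acquires good reduction over $\Q_p(\sqrt p)$. The inertia group of this field acts on $A_f[\gerP]$ by a nontrivial scalar character with values in $\F_p^*$. This is case $(iv)$ of that proof, where the image is claimed to contain an element of order $p$. The faulty step is the claim that the cotangent space of the special fiber of $A[\gerP]$ has dimension $[\F_\gerP:\F_p]$. This is true for unramified $\gerP$, but the proof of Lemma~\ref{ramified} shows that it is false here.

We do not claim that the inequality $p\le5\cdot3^{4d}$ is false. Note also that extending Theorem~\ref{mt}$(a)$ to the excluded case would force these newforms, whose characters have bounded order, to have Hecke fields of degree $\gg p/\log\log p$.
\end{rema}

\section{Borel subgroups and supersingular points}

We first recall the forms on definite quaternion algebras that we need. Let $r\ge5$ be a prime and $\BB$ the quaternion algebra over $\Q$ ramified at $r$ and $\infty$. Let $R$ be a maximal order, and put $\widehat\BB=\BB\otimes\widehat\Z$. The class number of $R$ is the number of supersingular $j$-invariants in characteristic $r$, so it is at most $(r+13)/12$. Identify $R_\ell$ with $M_2(\Z_\ell)$ for $\ell\ne r$, and write $w\mapsto\bar w$ for the reduction map $R_r^*\to\F_{r^2}^*$.

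Let $\theta$ be a character of $\F_{r^2}^*$ whose order $e\ge3$ divides $r+1$. Then $\theta^r=\theta^{-1}\ne\theta$. We also view $\theta$ as a character of $I_r$, by local class field theory. Let $U$ be an open subgroup of index $\iota$ in $\prod_{\ell\ne r}\GL_2(\Z_\ell)$. Define $S(\theta,U)$ to be the space of functions
$$
\xi\colon\BB^*\backslash\widehat\BB^*/U\to\Qbar,\qquad\xi(xw)=\theta(\bar w)\xi(x)\quad(w\in R_r^*).
$$
Its dimension is at most $\iota(r+13)/12$.

An irreducible representation of $\BB_r^*$ contains $\theta$ exactly when its Langlands parameter has inertial type $\theta\oplus\theta^{-1}$ (\cite{BuH}, \S\S54--56). Such a representation has dimension $2$. By the Jacquet--Langlands correspondence, the Hecke eigensystems in $S(\theta,U)$ are therefore those of the weight $2$ newforms $f$ which have inertial type $\theta\oplus\theta^{-1}$ at $r$ and whose automorphic representation has a nonzero $U$-fixed vector. Every conjugate of such an $f$ has the same properties, for one of the $\varphi(e)/2$ pairs $\{\theta',\theta'^{-1}\}$ of characters of order $e$. Hence
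\begin{equation}\label{count}
\dim A_f\le\frac{\varphi(e)\,\iota\,(r+13)}{24}.
\end{equation}

Part $(c)$ of Theorem~\ref{mt} is contained in the following proposition.

\begin{propo}\label{borel}
Let $p\ge11$, let $e\ne1,2,4$ be a proper divisor of $p+1$, and put $u=(p+1)/e$. There are a non-CM newform $f\in S_2(\Gamma_0(p^2))$ and a prime $\gerP$ above $p$ such that
$$
\rb_{A_f,\gerP}^{\,\rm ss}\simeq\omega^u\oplus\omega^{1-u}
\qquad\text{and}\qquad
\dim A_f\le\frac{\varphi(e)(p+13)}{24}.
$$
\end{propo}

\begin{proof}
Take $r=p$ and $\iota=1$ above. Put $k=2u$, so that $4\le k\le2(p+1)/3\le p-3$. The Eisenstein series
$$
-\frac{B_k}{2k}+\sum_{n\ge1}\sigma_{k-1}(n)q^n
$$
is $p$-integral. Its reduction is a nonzero modular form modulo $p$, with eigenvalue $1+\ell^{k-1}$ for $T_\ell$. It cannot vanish at all supersingular points. If it did, it would be divisible by the Hasse invariant, which has simple zeros and weight $p-1>k$.

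Serre \cite{Se96} identifies forms of weight $k$ and level one on the supersingular locus with the functions $\xi\colon\BB^*\backslash\widehat\BB^*/U\to\Fbar_p$ such that $\xi(xw)=\bar w^{-k}\xi(x)$ for $w\in R_p^*$. Under this identification, $\ell T_\ell$ becomes the usual double coset operator $t_\ell$, for $\ell\ne p$. So we have a nonzero such $\xi$ with $t_\ell\xi=(\ell+\ell^k)\xi$.

Let $\nu\colon\BB^*\backslash\widehat\BB^*/U\to\F_p^*$ be the reduced norm followed by the idele class character corresponding to $\omega$. It takes the value $\ell$ on the double coset defining $t_\ell$, and $\nu(w)=\bar w^{-(p+1)}$ for $w\in R_p^*$. The function $\xi'=\nu^{-u}\xi$ therefore satisfies
$$
\xi'(xw)=\bar w^{(p-1)u}\xi'(x),\qquad t_\ell\xi'=(\ell^{1-u}+\ell^u)\xi'.
$$

The character $\bar w\mapsto\bar w^{(p-1)u}$ has order $e$. Let $\theta$ be its Teichm\"uller lift. A class in $\BB^*\backslash\widehat\BB^*/\widehat R^*$ supports a nonzero equivariant function exactly when the character is trivial on the finite stabilizer of that class. This condition is the same for $\theta$ and for its reduction. So the $\theta$-equivariant functions with values in $W(\Fbar_p)$ form a free module of finite rank, whose reduction is the space containing $\xi'$. By the Deligne--Serre lemma (\cite{DS74}, Lemme 6.11), the eigensystem of $\xi'$ lifts to an eigensystem in $S(\theta,U)$.

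Let $f$ be the corresponding newform. It is unramified outside $p$ and has the tame type $\theta\oplus\theta^{-1}$ at $p$. So it has level $p^2$ and trivial character. Moreover $a_\ell(f)\equiv\ell^u+\ell^{1-u}\bmod\gerP$ for all $\ell\ne p$. This determines the semisimplified reduction, and \eqref{count} gives the bound on the dimension.

Suppose that $f$ had complex multiplication. Then $\omega^u\oplus\omega^{1-u}$ would be invariant under a nontrivial quadratic twist, so $\omega^{2u-1}$ would have order $2$. Since $0<2u-1<p-1$, this gives $2u-1=(p-1)/2$. That is, $e=4$, which we excluded.
\end{proof}

\begin{rema}
For $p=11$ and $e=3$ one recovers a non-CM elliptic curve of conductor $121$ with a rational $11$-isogeny. The excluded value $e=4$ is the type of the CM forms of level $p^2$ studied by Gross \cite{Gr80}.
\end{rema}

\begin{rema}\label{schinzel}
Conditionally, the Borel bound is much larger. Fix an odd prime $n$ and a Dirichlet character $\chi$ of order $n$ and conductor $n^2$. Let $\ell\equiv n-1\bmod n^2$ be a prime, so that $\chi(\ell)\ne1$. Let $p>n$ be a prime factor of $\Phi_n(\ell)=(\ell^n-1)/(\ell-1)$. Then $\ell$ has order $n$ modulo $p$, so some reduction $\bar\chi$ of $\chi$ satisfies $\bar\chi(\ell)\ell^2=1$.

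By Billerey and Menares (\cite{BM18}, Theorems 1 and 2), this equality implies that $1\oplus\bar\chi\omega$ arises from a newform of weight $2$ and level dividing $n^2\ell$. That form is non-CM, since $\bar\chi\omega$ is not quadratic, and its abelian variety has dimension $O_n(\ell)$. Schinzel's Hypothesis H predicts that $\Phi_n(\ell)$ is prime for infinitely many of these $\ell$. Under that hypothesis, for every $n$ one has $B_B(d)\gg_n d^{n-1}$ for infinitely many $d$.
\end{rema}

\section{Dihedral cases}\label{dihedral}

We prove part $(d)$ of Theorem~\ref{mt} by applying Lemma~\ref{lift} to representations induced from an imaginary quadratic field in which $p$ is inert.

\subsection{Characters of imaginary quadratic fields}

Let $K$ be imaginary quadratic, with character $\chi_K$ and nontrivial automorphism $c$. Let $\psi\colon G_K\to\Fbar_p^*$ be a character such that $\kappa=\psi^c/\psi$ has order at least $3$. Then $\Ind_K^\Q\psi$ is irreducible, and its projective image is dihedral of twice the order of $\kappa$. The only nontrivial character by which it is isomorphic to its own twist is $\chi_K$. It can be realized over its trace field $\F$, and then $G_K$ maps into a Cartan subgroup of $\GL_2(\F)$.

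\begin{lem}\label{cartan}
This Cartan subgroup is nonsplit if and only if $\psi^c=\psi^q$ for some power $q$ of $p$. In that case $\kappa^{q+1}=1$.
\end{lem}

\begin{proof}
If the subgroup is nonsplit, take $q=|\F|$. Conversely, if $\psi^c=\psi^q$, then $\psi^{q^2}=\psi$. So $\kappa^{q+1}=1$, and all traces lie in $\F_q$. But $\psi$ does not take all its values in $\F_q$, since $\psi^c\neq\psi$.
\end{proof}

Let $p\ge7$. We take $K=\Q(\sqrt{-D})$, where
$$
D=\begin{cases}
3&\text{if }p\equiv2\bmod3,\\
4&\text{if }p\equiv7\bmod12,\\
r(p)&\text{if }p\equiv1\bmod12.
\end{cases}
$$
In each case $p$ is inert in $K$. In the last case we have
\begin{equation}\label{rbound}
7\le r(p)\le2p/3 .
\end{equation}
The lower bound holds because $3$ is a square modulo $p$. For the upper bound, take a reduced form $a_1x^2+a_2xy+a_3y^2$ in the nonprincipal genus of discriminant $-4p$. Then $2\le a_1\le a_3$ and $3a_1a_3\le4p$, so $a_3\le2p/3$. One of $a_1,a_3$ is odd, hence congruent to $3$ modulo $4$, and so has a prime factor $r\equiv3\bmod4$. As $-p$ is a square modulo $r$, quadratic reciprocity shows that $r$ is not a square modulo $p$.

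\begin{lem}\label{psi0}
There are a power $q$ of $p$ and a character $\psi_0\colon G_K\to\Fbar_p^*$, unramified outside $Dp$, such that
$$
\psi_0^c=\psi_0^q,\qquad\psi_0|_{I_p}=\omega_2,\qquad\det\Ind_K^\Q\psi_0=\omega.
$$
If $D=3$ or $4$, then $q=p$ and the prime-to-$p$ conductor of $\psi_0$ is bounded independently of $p$. If $D\ge7$, then $\psi_0$ has order $2$ on inertia at the prime above $D$.
\end{lem}

\begin{proof}
For $D=3$ or $4$, use the action of $G_K$ on the $p$-torsion of the CM elliptic curve $X_0(27)$ or $X_0(32)$ respectively. This torsion is a line over $\OO_K/p=\F_{p^2}$.

Now let $D=r\ge7$ and $\mathfrak r=(\sqrt{-r})$. Let $\CC$ be the ray class group modulo $\mathfrak rp$, and let $P=(\OO_K/\mathfrak rp)^*/\{\pm1\}$ be its subgroup of principal classes. Since $-1$ is not a square modulo $r$, the formula
$$
\psi_0((\alpha))=\Bigl(\frac{\alpha}{\mathfrak r}\Bigr)\,\alpha\bmod p
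$$
defines a character $P\to\F_{p^2}^*$. It satisfies $\psi_0^c=\psi_0^p$.

Write $\CC=\CC_2\times\CC^+\times\CC^-$, where $\CC_2$ is the $2$-Sylow subgroup and $\CC^\pm$ are the eigenspaces of $c$ on the odd part. The class group $\CC/P$ has odd order by genus theory, and $c$ acts on it by inversion. So $P=\CC_2\times\CC^+\times P^-$ with $P^-\subset\CC^-$. On $P^-$ we have $\psi_0^{p+1}=1$. Extend $\psi_0|_{P^-}$ to a character of $\CC^-$ whose order $n$ involves only primes dividing $p+1$, and put $q=p^n$. Since $n$ is odd, we have $q\equiv p\bmod(p^2-1)$. Also $n\mid q+1$, because $v_l(p^n+1)=v_l(p+1)+v_l(n)$ for every prime $l\mid n$. Hence $\psi_0^c=\psi_0^q$ on all of $\CC$.

The restrictions of $\psi_0$ to inertia groups are read from its values on $P$, by class field theory. Finally, the determinant of the induced representation sends a positive integer $a$ prime to $rp$ to $\chi_K(a)\psi_0((a))=a\bmod p$.
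\end{proof}

\subsection{Lifting to weight two}

We take
$$
\psi=\psi_0^{1+t}\eta,\qquad\rb=\Ind_K^\Q\psi,\qquad
\kappa=\psi^c/\psi=\psi_0^{(q-1)(1+t)}\,\eta^c/\eta .
$$
Here $\eta$ is a character of $G_K$, unramified at $p$, with $\eta^3=1$. We choose $t$ and $\eta$ as follows.

\medskip\noindent\emph{The case $p\equiv1\bmod3$.} Put $t=(p-1)/3$, which is even. Then $1+t=(p+2)/3$ is prime to $p+1$, so $\kappa|_{I_p}$ has order $p+1\ge8$.

For type $NSP$ take $\eta=1$. Then $\psi^c=\psi^q$, and Lemma~\ref{cartan} applies.

For type $SP$ let $\eta$ cut out the first layer of the anticyclotomic $\Z_3$-extension of $K$. It is unramified outside $3$, and $\eta^c=\eta^{-1}$. The order of $\psi_0^{q-1}$ divides $q+1$, which is prime to $3$. So the order of $\kappa$ is divisible by $3$. No power of $p$ is congruent to $-1$ modulo $3$, and Lemma~\ref{cartan} shows that the Cartan subgroup is split.

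\medskip\noindent\emph{The case $p\equiv2\bmod3$.} Here $K=\Q(\sqrt{-3})$ and $q=p$. Put $t=(p-1)/2$. Then $\psi_0^{(p-1)(1+t)}=\psi_0^{(p^2-1)/2}$ has order $2$.

For type $NSP$ let $\eta$ cut out $K(\sqrt[3]2)$. Then $\eta^c=\eta^{-1}=\eta^p$, so $\psi^c=\psi^p$.

For type $SP$ let $\eta$ cut out $K\bigl(\sqrt[3]{2+\sqrt{-3}}\bigr)$. Then $\psi$ is ramified at exactly one of the two primes above $7$, so $\psi^c$ is not a power of $\psi$.

For both choices $\kappa$ has order $6$.

\medskip
In all four cases $\rb$ has the required type, and its projective image is dihedral of order at least $12$. If $\mathrm{Ver}$ denotes the transfer from $G_\Q$ to $G_K^{\rm ab}$, then $\psi_0\circ\mathrm{Ver}=\chi_K\omega$, and so
$$
\omega^{-1}\det\rb=(\chi_K\omega)^t\cdot(\eta\circ\mathrm{Ver}).
$$
This character is even, and its order divides $6$. Thus $\rb$ is odd, and Lemma~\ref{lift} gives a newform $f$ of weight $2$ and level $Np$, with a character $\eps$ of order at most $6$.

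The form $f$ is non-CM. Otherwise $\rb$ would be isomorphic to its twist by the character of the CM field, so that field would be $K$. The level of $f$ would then be $D$ times the norm of an ideal of $K$. As $p$ is inert in $K$, it would divide the level to an even power, whereas it divides $Np$ exactly once.

It remains to bound the dimension. The character $\eta$ is ramified only above $2$, $3$ and $7$, and $\eta^3=1$, so the norm of its conductor is absolutely bounded. If $D=3$ or $4$, it follows that $N$ is absolutely bounded, and Lemma~\ref{lift} gives $\dim A_f\le Cp$.

Suppose finally that $D=r=r(p)$. Then $N=N'r^2$, where $N'$ is a bounded power of $3$, and $\eps$ is unramified at $r$ because $t$ is even. The representation $\rb$ is tame at $r$. A generator $\sigma$ of tame inertia at $r$ lies outside $G_K$ and satisfies $\rb(\sigma)^2=-1$. So $\rb(\sigma)$ has eigenvalues $\pm\sqrt{-1}$.

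The $p$-adic representation of $f$ is also tame at $r$, since the kernel of reduction is a pro-$p$ group. The eigenvalues of $\sigma$ in it are permuted by $x\mapsto x^r$, so they are $(r^2-1)$th roots of unity. By \eqref{rbound}, $p$ does not divide $r^2-1$, and these eigenvalues are therefore $\pm\sqrt{-1}$ too. Hence the inertial type of $f$ at $r$ is $\theta\oplus\theta^{-1}$, with $\theta$ of order $4$, and $4$ divides $r+1$.

Apply \eqref{count} with $e=4$, taking for $U$ the group of matrices which are upper triangular modulo $N'p$ with lower right entry in $\ker\eps$. Its index is at most $6\mu(N')(p+1)$, so
$$
\dim A_f\le\tfrac12\,\mu(N')(p+1)(r+13)\le C\,r\,p .
$$
This completes the proof of Theorem~\ref{mt}.

\begin{rema}\label{smallr}
Theorem 1.1 of the preprint \cite{OA2} states that Dirichlet $L$-functions have no zeros with real part greater than $7/8$. Let $p\equiv 1\bmod 12$, and apply the explicit formula to the four characters of $\Q(\sqrt{-1},\sqrt p)$. It gives
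$$
\sum_{n\le x}\Lambda(n)\Bigl(1-\Bigl(\frac{-4}{n}\Bigr)\Bigr)\Bigl(1-\Bigl(\frac np\Bigr)\Bigr)\Bigl(1-\frac nx\Bigr)=\frac x2+O(x^{7/8}\log p).
$$
For $x<r(p)$, only the prime $2$ and proper prime powers contribute, so the left side is $O(\sqrt x)$. Hence $r(p)\ll(\log p)^8$.
\end{rema}

\begin{rema}\label{convention}
In \cite{GP}, split and nonsplit Cartan subgroups are defined relative to $\F_\gerP$, which may be larger than the trace field. The level-raising argument given there (Proposition 4.1) determines the type only over the trace field, as ours does, and this is the reason for our convention. Our split examples remain split over $\F_\gerP$. Our nonsplit examples remain nonsplit exactly when $\F_\gerP$ has odd degree over the trace field, which we do not control.
\end{rema}

\begin{thebibliography}{99}

\bibitem{AS86} A. Ash, G. Stevens, Modular forms in characteristic $\ell$ and special values of their $L$-functions, \emph{Duke Math. J.} 53 (1986), 849--868.

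\bibitem{BH98} R. C. Baker, G. Harman, Shifted primes without large prime factors, \emph{Acta Arith.} 83 (1998), 331--361.

\bibitem{BM18} N. Billerey, R. Menares, Strong modularity of reducible Galois representations, \emph{Trans. Amer. Math. Soc.} 370 (2018); arXiv:1604.01173.

\bibitem{BD23} I. Blanco-Chac\'on, L. Dieulefait, Modular supercuspidal lifts of weight $2$, arXiv:2310.11522.

\bibitem{BuH} C. J. Bushnell, G. Henniart, \emph{The local Langlands conjecture for $\GL(2)$}, Springer, 2006.

\bibitem{Ca86} H. Carayol, Sur les repr\'esentations $\ell$-adiques associ\'ees aux formes modulaires de Hilbert, \emph{Ann. Sci. \'Ecole Norm. Sup.} 19 (1986), 409--468.

\bibitem{Ca89} H. Carayol, Sur les repr\'esentations galoisiennes modulo $\ell$ attach\'ees aux formes modulaires, \emph{Duke Math. J.} 59 (1989), 785--801.

\bibitem{DS74} P. Deligne, J.-P. Serre, Formes modulaires de poids $1$, \emph{Ann. Sci. \'Ecole Norm. Sup.} 7 (1974), 507--530.

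\bibitem{GP} E. Ghate, P. Parent, On uniform large Galois images for modular abelian varieties, \emph{Bull. London Math. Soc.} 44 (2012); arXiv:1109.6676.

\bibitem{Gr80} B. H. Gross, \emph{Arithmetic on elliptic curves with complex multiplication}, Lecture Notes in Math. 776, Springer, 1980.

\bibitem{Kh01} C. Khare, A local analysis of congruences in the $(p,p)$ case: Part II, \emph{Invent. Math.} 143 (2001), 129--155.

\bibitem{KW09} C. Khare, J.-P. Wintenberger, Serre's modularity conjecture (I), (II), \emph{Invent. Math.} 178 (2009), 485--504, 505--586.

\bibitem{Ki06} M. Kisin, Crystalline representations and $F$-crystals, in \emph{Algebraic geometry and number theory}, Progr. Math. 253 (2006), 459--496.

\bibitem{Ki09} M. Kisin, Modularity of $2$-adic Barsotti--Tate representations, \emph{Invent. Math.} 178 (2009), 587--634.

\bibitem{Lo16} D. Lombardo, Explicit surjectivity of Galois representations attached to abelian surfaces and $\GL_2$-varieties, arXiv:1411.1703.

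\bibitem{Ma77} B. Mazur, Modular curves and the Eisenstein ideal, \emph{Publ. Math. IH\'ES} 47 (1977), 33--186.

\bibitem{OA1} OpenAI, The Poisson--Dirichlet law for prime predecessors, preprint, September 2026, github.com/openai/math.

\bibitem{OA2} OpenAI, The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$, preprint, September 2026, github.com/openai/math.

\bibitem{Ra74} M. Raynaud, Sch\'emas en groupes de type $(p,\dots,p)$, \emph{Bull. Soc. Math. France} 102 (1974), 241--280.

\bibitem{Ri85} K. A. Ribet, On $\ell$-adic representations attached to modular forms II, \emph{Glasgow Math. J.} 27 (1985), 185--194.

\bibitem{Ri94} K. A. Ribet, Report on mod $\ell$ representations of $\Gal(\Qbar/\Q)$, in \emph{Motives}, Proc. Sympos. Pure Math. 55, Part 2 (1994), 639--676.

\bibitem{Ri04} K. A. Ribet, Abelian varieties over $\Q$ and modular forms, in \emph{Modular curves and abelian varieties}, Progr. Math. 224 (2004), 241--261.

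\bibitem{Sai97} T. Saito, Modular forms and $p$-adic Hodge theory, \emph{Invent. Math.} 129 (1997), 607--620.

\bibitem{Sa05} D. Savitt, On a conjecture of Conrad, Diamond, and Taylor, \emph{Duke Math. J.} 128 (2005), 141--197.

\bibitem{Se72} J.-P. Serre, Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques, \emph{Invent. Math.} 15 (1972), 259--331.

\bibitem{Se77} J.-P. Serre, Modular forms of weight one and Galois representations, in \emph{Algebraic number fields} (Durham, 1975), Academic Press, 1977, 193--268.

\bibitem{Se96} J.-P. Serre, Two letters on quaternions and modular forms (mod $p$), \emph{Israel J. Math.} 95 (1996), 281--299.

\end{thebibliography}

\end{document}
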